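\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Liu--Goldsmith Bound\\
for a Class of Z-interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of Liu and Goldsmith on the
capacity region of Z-interference channels whose conditional output
entropy is invariant to the second input. The proof uses only the
signals present in the channel. One chain rule recursion, satisfied by
both receivers, gives the two block entropies exactly. No imaginary
output sequence is constructed, and no factorization of a joint
distribution has to be verified. The invariance is assumed for one
channel use only, where the original proof assumes it for all block
lengths. We then recover the capacity region that Liu and Goldsmith
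found under an additional maximum entropy condition. Here the
point-to-point coding theorem replaces the Han--Kobayashi theorem and
Fourier--Motzkin elimination.
\end{abstract}

\section{Introduction}

In an interference channel, two senders share a medium and each has a
message for its own receiver. Single-letter capacity regions have been
found under structural assumptions such as additive degradedness
\cite{Benzel}, determinism \cite{EC} and strong interference \cite{CE}.
The standard inner bound is that of Han and Kobayashi \cite{HK}. It is
not always tight \cite{NXY}, so it is useful to know exactly what makes
a matching converse work when there is one.

In a Z-interference channel, only Receiver 2 hears the other sender.
Liu and Goldsmith \cite{LG} studied those channels for which, at every
block length, the output entropy at Receiver 2 is the same for all
input sequences of Transmitter 2. Their main theorem
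\cite[Theorem 1]{LG} is a single-letter upper bound for this class.
Under a second condition they showed that it meets the Han--Kobayashi
region.

Their converse has four stages. It first attaches an imaginary output
sequence $T^n$ to the code, and uses the $n$-letter hypothesis to
replace $H(Y_2^n|X_2^n)$ by $H(T^n)$. It then expands
$H(T^n)-H(Y_1^n)$ by the identity of K\"orner and Marton \cite{KM},
\cite[p.~314]{CK}, often called the Csisz\'ar sum identity. Next it
recovers the two entropies from their difference through upper and
lower estimates. Finally it checks that the seven resulting
single-letter variables factor as required. The later treatment in
\cite{LGGP} follows the same route, and \cite{LMCGS} uses the second and
third stages for a cognitive channel. Kramer \cite{Kramer} gave a
telescoping proof of the identity, which concerns the second stage only.
We know of no published proof of the bound that takes a shorter route.

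The proof given here drops the first and last stages and merges the
middle two. We put the whole codeword of Transmitter 2 into the
auxiliary variable and work with the actual outputs. Both receivers then
satisfy the same recursion, with the same nonnegative remainder. Our
auxiliary variable does not have the independence from $X_2$ that the
theorem asks for. This does no harm, because invariance for one channel
use already makes the relevant entropies depend only on its joint law
with $X_1$. We also give a direct proof of the achievability needed for
the capacity region.

Several ingredients are not ours. Pairing the past of one output with
the future of another is the idea of K\"orner and Marton, and we keep
it. Lemma \ref{lem} below is a rearranged, conditional form of their
identity, which we prove from the chain rule. Its basic step, expanding
one mutual information in both directions, appears for two-letter
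broadcast channels in Geng and Nair \cite[Section 2.2]{GN}. Including a
user's message in an auxiliary variable is standard in broadcast
converses \cite{EK}. Our achievability proof inserts a superposition
input into Ahlswede's multi-letter region \cite{Ahlswede}. A related use
of structured inputs in place of partial decoding appears in \cite{DTD}.

Section \ref{model} gives the model and the two conditions. Sections
\ref{upper} and \ref{lower} give the upper bound and the achievable
rates, Section \ref{compare} compares them, and Section \ref{capacity}
deduces the capacity region. Section \ref{conclusions} concludes. The
proof of the upper bound is completed in the Appendix, Section
\ref{appendix}.

\section{System Model}\label{model}

The channel is memoryless, with finite alphabets and transition
probabilities $V_1(y_1|x_1)V_2(y_2|x_1,x_2)$. For $k=1,2$, Transmitter
$k$ maps a uniform message of rate $R_k$ to a codeword $X_k^n$, and
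Receiver $k$ estimates that message from $Y_k^n$. The messages are
independent. A rate pair is achievable if both average error
probabilities can be made to vanish as $n\to\infty$. The capacity region
$\mathcal C$ is the closure of the set of achievable pairs. It is convex
by time sharing. We write $Y_k^i=(Y_{k1},\dots,Y_{ki})$, with $Y_k^0$
empty.

For a distribution $p$ on $\mathcal X_1$, let $h_1(p)$ be the entropy of
$\sum_{x_1}p(x_1)V_1(\cdot|x_1)$. The upper bound needs the following
hypothesis.

\medskip\noindent
\textbf{Condition 1}: For every $p$, the entropy of
$\sum_{x_1}p(x_1)V_2(\cdot|x_1,x_2)$ has the same value for all $x_2$.
We call this value $h_2(p)$.

\medskip\noindent
This is the case $n=1$ of Condition 1 in \cite{LG}. The capacity result
also needs the second condition of \cite{LG}. Put
$\tau=\max_{p(x_1)p(x_2)}H(Y_2)$.

\medskip\noindent
\textbf{Condition 2}: For some $p^*(x_2)$, every input distribution of
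the form $p(x_1)p^*(x_2)$ gives $H(Y_2)=\tau$.

\medskip\noindent
For example \cite{LG}, both conditions hold when $Y_2$ is the
modulo-$m$ sum of $X_2\in\{0,\dots,m-1\}$ and the output of an arbitrary
channel with input $X_1$.

We use Condition 1 through a single formula. Consider one channel use
and a random variable $A$ such that $X_2$ is a function of $A$ and
$A\to(X_1,X_2)\to(Y_1,Y_2)$ is a Markov chain. Given $A=a$, the second
input is constant and the first has law $p_{X_1|A=a}$. Hence
\begin{align}
H(Y_k|A)=\sum_a \Pr[A=a]\,h_k\big(p_{X_1|A=a}\big),\qquad k=1,2.
\label{post}
\end{align}
In particular, \emph{these entropies depend only on the joint law of
$(A,X_1)$}.

We close with a remark that is not needed later. The hypothesis in
\cite{LG} is that $H(Y_2^n|X_2^n=x_2^n)$ does not depend on $x_2^n$, for
every $n$ and $p(x_1^n)$. It is stated there that checking $n=1$ is not
enough in general. In fact it is enough. Fix $p(x_1^n)$, $x_2^n$ and a
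position $i$, and let $A=(Y_{2j})_{j\ne i}$. The law of $(A,X_{1i})$
does not depend on $x_{2i}$. By \eqref{post}, neither does
$H(Y_2^n)=H(A)+H(Y_{2i}|A)$. So the letters of $x_2^n$ can be changed
one at a time without changing the entropy.

\section{The Capacity Region Upper Bound}\label{upper}

We begin with a decomposition of the two block entropies.

\begin{lemma}\label{lem}
For any $X_2^n,Y_1^n,Y_2^n$, put
\[
S_i=(X_2^n,Y_{2,i+1},\dots,Y_{2n}),\qquad
U_i=(S_i,Y_1^{i-1}),\qquad
\gamma_i=I(Y_1^{i-1};Y_{2i}|S_i),
\]
and $\gamma=\frac1n\sum_{i=1}^n\gamma_i\ge0$. Then
\begin{align}
H(Y_k^n|X_2^n)=\sum_{i=1}^n H(Y_{ki}|U_i)+n\gamma,\qquad k=1,2.
\end{align}
\end{lemma}

\begin{proof}
Note that $S_{i-1}=(S_i,Y_{2i})$. The chain rule, followed by the
definition of $\gamma_i$, gives
\begin{align*}
H(Y_1^i|S_i)&=H(Y_1^{i-1}|S_i)+H(Y_{1i}|U_i)\\
&=H(Y_1^{i-1}|S_{i-1})+H(Y_{1i}|U_i)+\gamma_i,\\
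H(Y_2^i|S_i)&=H(Y_2^{i-1}|S_{i-1})+H(Y_{2i}|S_i)\\
&=H(Y_2^{i-1}|S_{i-1})+H(Y_{2i}|U_i)+\gamma_i.
\end{align*}
Sum over $i$ and use $S_n=X_2^n$.
\end{proof}

The next statement is \cite[Theorem 1]{LG}, with the cardinality bounds
of \cite[Theorem 4]{LG}, under the one-letter hypothesis.

\begin{theorem}\label{main}
Assume Condition 1 and fix any $\bar x_2\in\mathcal X_2$. For every
$(R_1,R_2)\in\mathcal C$ there are a number $\gamma$ and random
variables $(Q,U,X_1,X_2,Y_1,T,Y_2)$ with law
\begin{align}
p(q)\,p(x_1,u|q)\,p(x_2|q)\,V_1(y_1|x_1)\,V_2(t|x_1,\bar x_2)\,
V_2(y_2|x_1,x_2)\label{law}
\end{align}
such that
\begin{align}
R_1&\le H(Y_1|U,Q)+\gamma-H(Y_1|X_1),\label{u1}\\
R_2&\le H(Y_2|Q)-H(T|U,Q)-\gamma,\label{u2}\\
0\le\gamma&\le\min\big(I(U;Y_1|Q),\,I(U;T|Q)\big).\label{u3}
\end{align}
One may take $|\mathcal U|\le|\mathcal X_1|+1$ and $|\mathcal Q|\le4$.
\end{theorem}

The proof is in Section \ref{mainproof}. It takes $\gamma$ from Lemma
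\ref{lem}, takes the laws of $(X_{1i},U_i)$ and of $X_{2i}$ from the
code, and multiplies these laws together. The factorization \eqref{law}
then holds by definition, and \eqref{post} shows that the entropies in
the lemma are unchanged.

\section{Achievable Rates from Point-to-Point Coding}\label{lower}

We use Shannon's random coding theorem \cite[Chapter 3]{EK} in the
following form. Let a discrete memoryless channel have input
$A\sim p(a)$ and output $B$, and let $0\le R<I(A;B)$. If
$\lceil2^{nR}\rceil$ codewords are drawn with i.i.d.\ letters of law
$p(a)$, then the error probability of maximum likelihood decoding,
averaged over messages and codebooks, tends to zero.

Apply this to blocks of $n$ channel uses, with independent codebooks for
the two users, so that the interfering codeword acts as noise that is
independent from block to block. This gives Ahlswede's observation
\cite{Ahlswede} that
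\begin{align}
\tfrac1n\big(I(X_1^n;Y_1^n),\,I(X_2^n;Y_2^n)\big)\in\mathcal C
\quad\text{for all independent }X_1^n,X_2^n.\label{tin}
\end{align}
The next result needs neither of the two conditions.

\begin{theorem}\label{ach}
Fix $p(u,x_1)p(x_2)$ and $0\le\gamma\le I(U;Y_1)$. Then $\mathcal C$
contains every nonnegative pair with
\begin{align}
R_1\le I(X_1;Y_1|U)+\gamma,\qquad R_2\le I(X_2;Y_2|U)-\gamma.
\label{inner}
\end{align}
\end{theorem}

\begin{proof}
Since $\mathcal C$ is closed, we may assume $\gamma=0$ or
$\gamma<I(U;Y_1)$. Draw a codebook $B$ of $\lceil2^{n\gamma}\rceil$
words with i.i.d.\ letters of law $p(u)$, and an independent uniform
index $J$. Obtain $X_1^n$ by passing word $J$ through the memoryless
channel $p(x_1|u)$. Independently, let $X_2^n$ be i.i.d.\ with law
$p(x_2)$.

The random coding theorem and Fano's inequality give
$I(J;Y_1^n|B)=n\gamma-o(n)$. Given $(J,B)$ the channel uses are
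independent, and each letter of word $J$ has marginal law $p(u)$.
Therefore
\begin{align*}
I(X_1^n;Y_1^n|B)&=I(X_1^n;Y_1^n|J,B)+I(J;Y_1^n|B)\\
&=nI(X_1;Y_1|U)+n\gamma-o(n),\\
I(X_2^n;Y_2^n|B)&\ge I(X_2^n;Y_2^n|J,B)-H(J)\\
&=nI(X_2;Y_2|U)-n\gamma-o(n).
\end{align*}
The inputs are independent given $B$. By \eqref{tin} and convexity, the
two left sides divided by $n$ form a point of $\mathcal C$. Let
$n\to\infty$.
\end{proof}

\section{Comparison of the Two Bounds}\label{compare}

Under \eqref{law}, $X_2$ is independent of $(U,X_1)$ given $Q$, and
$(Y_1,T)$ is the output of one channel use with inputs
$(X_1,\bar x_2)$. So \eqref{post} gives
\begin{align}
H(T|U,Q)=H(Y_2|X_2,U,Q),\qquad H(T|Q)=H(Y_2|X_2,Q).\label{TY}
\end{align}
Also $H(Y_1|X_1)=H(Y_1|X_1,U,Q)$. Thus \eqref{u1}--\eqref{u3} can be
written as
\begin{gather*}
R_1\le I(X_1;Y_1|U,Q)+\gamma,\qquad R_2\le I(U,X_2;Y_2|Q)-\gamma,\\
0\le\gamma\le\min\big(I(U;Y_1|Q),\,I(U;Y_2|X_2,Q)\big),
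\end{gather*}
which is \cite[Theorem 3]{LG}. For constant $Q$, the bound on $R_1$
agrees with \eqref{inner}, and the bound on $R_2$ exceeds it by
$I(U;Y_2)$. Condition 2 makes this term vanish when $X_2\sim p^*$.

\section{Capacity Region under Both Conditions}\label{capacity}

We now obtain the capacity result of \cite[Section 6]{LG}.

\begin{theorem}\label{cap}
Under Conditions 1 and 2, $\mathcal C$ is the set of nonnegative pairs
such that
\begin{align}
R_1&\le I(X_1;Y_1|U)+\min\big(I(U;Y_1),\,I(U;Y_2|X_2)\big),\label{c1}\\
R_2&\le\tau-H(Y_2|X_2,U),\label{c2}\\
R_1+R_2&\le I(X_1;Y_1|U)+\tau-H(Y_2|X_2,U)\label{c3}
\end{align}
for some $p(u,x_1)p^*(x_2)$ with $|\mathcal U|\le|\mathcal X_1|+1$.
\end{theorem}

\begin{proof}
For the converse, use $H(Y_2|Q)\le\tau$ in Theorem \ref{main}. Then take
$(U,Q)$ as the new $U$ and let the new $Q$ be constant, which can only
increase the minimum in \eqref{u3}. The remaining terms depend only on
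$p(u,x_1)$, so we may take $X_2\sim p^*$ and apply \eqref{TY}. Now
\eqref{c1} and \eqref{c2} follow from \eqref{u1}--\eqref{u3}, and
\eqref{c3} is the sum of \eqref{u1} and \eqref{u2}. The cardinality
reduction in Section \ref{closed} preserves $p(x_1)$, $H(Y_1|U)$ and
$H(T|U)$, and hence all three bounds.

For achievability, put $\gamma=\max\big(0,R_1-I(X_1;Y_1|U)\big)$. By
\eqref{c1}, $\gamma\le I(U;Y_1)$. Condition 2, applied to each
$p(x_1|u)$, gives $H(Y_2|U)=\tau$. So \eqref{c2} and \eqref{c3} say that
$R_2\le I(X_2;Y_2|U)-\gamma$, and Theorem \ref{ach} applies.
\end{proof}

\section{Conclusions}\label{conclusions}

The Liu--Goldsmith bound follows from one recursion on the actual
channel outputs, together with entropy invariance for a single channel
use. The number $\gamma$ in the bound is an average of conditional
mutual informations between the two outputs. Under Condition 2, a
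point-to-point code of rate $\gamma$ gives the matching achievable
rates. The class of channels, originally defined by a condition at every
block length, is described by the one-letter condition alone.

\section{Appendix}\label{appendix}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Let $(R_1,R_2)$ be achievable. Take the length-$n$ member of a sequence
of codes with vanishing error probability, and let $U_i$ and $\gamma$ be
as in Lemma \ref{lem}. Let $Q$ be uniform on $\{1,\dots,n\}$, let
$p(x_1,u|i)$ be the law of $(X_{1i},U_i)$, and let $p(x_2|i)$ be the law
of $X_{2i}$. \emph{Define} the single-letter variables by \eqref{law}.
Since the codewords are independent, $(X_1,X_2)$ given $Q=i$ has the law
of $(X_{1i},X_{2i})$.

Both $U_i$ and $X_{2i}$ determine $X_{2i}$ and contain no output from
time $i$. As the channel is memoryless, \eqref{post} applies at time $i$
with $A=U_i$ and with $A=X_{2i}$. It also applies to $(Y_1,T)$, whose
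second input is the constant $\bar x_2$. Hence
\begin{align*}
H(Y_{1i}|U_i)&=H(Y_1|U,Q=i), & H(Y_{1i}|X_{2i})&=H(Y_1|Q=i),\\
H(Y_{2i}|U_i)&=H(T|U,Q=i), & H(Y_{2i}|X_{2i})&=H(T|Q=i).
\end{align*}
Lemma \ref{lem} and the bound
$H(Y_k^n|X_2^n)\le\sum_iH(Y_{ki}|X_{2i})$ now give
\begin{align*}
\tfrac1nH(Y_1^n)=\tfrac1nH(Y_1^n|X_2^n)
&=H(Y_1|U,Q)+\gamma\le H(Y_1|Q),\\
\tfrac1nH(Y_2^n|X_2^n)&=H(T|U,Q)+\gamma\le H(T|Q),
\end{align*}
where the first equality holds because $Y_1^n$ is independent of
$X_2^n$. Since $\gamma\ge0$, this proves \eqref{u3}. Next,
$H(Y_1^n|X_1^n)=nH(Y_1|X_1)$ and $H(Y_2^n)\le nH(Y_2|Q)$. By Fano's
inequality there is a sequence $\delta_n\to0$ with
\begin{align*}
R_1-\delta_n&\le\tfrac1nI(X_1^n;Y_1^n)
=H(Y_1|U,Q)+\gamma-H(Y_1|X_1),\\
R_2-\delta_n&\le\tfrac1nI(X_2^n;Y_2^n)
\le H(Y_2|Q)-H(T|U,Q)-\gamma.
\end{align*}
So $(R_1-\delta_n,R_2-\delta_n)$ lies in the subset of $\mathbb R^2$
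defined by \eqref{law}--\eqref{u3}. By the routine argument of Section
\ref{closed}, this set is closed and is unchanged by the cardinality
bounds. It therefore contains $\mathcal C$. \qed

\medskip
Liu and Goldsmith also apply their bound to the Gaussian channel
$Y_1=X_1+Z_1$, $Y_2=aX_1+X_2+Z_2$ with power constraints $P_1,P_2$. The
steps above hold there with differential entropies, and with an integral
in \eqref{post}. Each entropy is finite, since it lies between the
entropy of the noise and that of a Gaussian vector with the same
covariance as the outputs. The law we constructed satisfies
$E[X_k^2]\le P_k$. Thus $\mathcal C$ lies in the closure of the
power-constrained region, which is what their sum capacity application
needs.

\subsection{Cardinality Bounds and Closedness}\label{closed}

We use the Fenchel--Eggleston--Carath\'eodory theorem
\cite[Appendix A]{EK}: each point in the convex hull of a compact
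connected subset of $\mathbb R^d$ is a convex combination of at most $d$
points of that subset.

The law \eqref{law} enters \eqref{u1}--\eqref{u3} only through
\begin{align*}
v=\big(&H(Y_1|U,Q)-H(Y_1|X_1),\ H(Y_2|Q)-H(T|U,Q),\\
&I(U;Y_1|Q),\ I(U;T|Q)\big)\in\mathbb R^4.
\end{align*}
For constant $Q$, the vector $v$ is determined by $p(x_2)$ and by
$\big(p_{X_1},H(Y_1|U),H(T|U)\big)$. The latter is an average of points
$(p,h_1(p),h_2(p))$, which form a compact connected set in an affine
space of dimension $|\mathcal X_1|+1$. So
$|\mathcal U|\le|\mathcal X_1|+1$ suffices. The set $\mathcal V$ of
vectors $v$ with constant $Q$ is then a continuous image of a product of
two simplices, and is compact and connected.

For general $Q$, the vector $v$ ranges over the convex hull of
$\mathcal V$. This hull is compact, and $|\mathcal Q|\le4$ suffices. The
pairs $(v,\gamma)$ allowed by \eqref{u3} thus form a compact set, so the
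region defined by \eqref{law}--\eqref{u3} is closed.

\end{document}
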